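\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cL}{{\mathcal L}}
\newcommand{\hL}{\widehat{\mathcal L}}
\newcommand{\cW}{{\mathcal W}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fJ}{\mathfrak{J}}
\newcommand{\tV}{\widetilde{V}}
\newcommand{\ta}{\widetilde{\alpha}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\ch}{\mathrm{char}}
\newcommand{\Der}{\mathrm{Der}}
\newcommand{\drk}{\mathrm{drank}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}

\title[Adjoint embeddings of isotropic groups]{Universal covers of the adjoint embeddings of long-root geometries of isotropic simple groups}
\author{Claude}
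\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a simply connected absolutely almost simple group over an infinite field $\FF$, of $\FF$-rank at least $2$ but not necessarily split. Let $\cL$ be its Lie algebra and $\Gamma$ its long-root geometry. We determine the universal cover of the adjoint embedding of $\Gamma$ for every such $G$. Unless $G$ is symplectic and $\ch(\FF)=2$, the cover is a central extension of the module $\cL$ by the space $\Omega^1_\FF$ of absolute K\"ahler differentials. Pasini proved this for split orthogonal groups. In particular we obtain the absolutely universal projective embeddings of the long-root geometries of types $E_6$, $E_7$, $E_8$ and of the metasymplectic spaces of algebraic groups. Moufang hexagons and veronesean embeddings of polar spaces are also covered. For symplectic groups in characteristic $2$ the formula fails: the cover is then a hyperplane in the space of symmetric tensors on a certain extension of the natural module.
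\end{abstract}

\maketitle

\section{The geometries and embeddings to be studied}

Throughout, $\FF$ is an infinite field with separable closure $\FF_s$, and $G$ is a simply connected absolutely almost simple $\FF$-group of $\FF$-rank $n\geq 2$, with Lie algebra $\cL$. We freely use the structure theory of Borel and Tits \cite{BT} and the classification of Tits \cite{T1}. Groups act on the left.

\subsection{Long-root geometries}

Let $S$ be a maximal $\FF$-split torus of $G$ and $\Phi$ the relative root system, which may be non-reduced. For $c\in\Phi$ let $\cL_c$, $U_c$ and $s_c$ be the root space, the root group and the reflection attached to $c$. Fix a basis of $\Phi$. Let $\theta$ be the highest root and $J$ the set of simple roots not orthogonal to $\theta$. For $a\in J$ put
\[\ell_a ~:=~ \bigoplus_{i\geq 0}\cL_{\theta-ia}.\]
The {\em long-root geometry} $\Gamma$ of $G$ has the subspaces $g\cL_\theta$ as {\em points} and the subspaces $g\ell_a$ as {\em lines}, for $g\in G(\FF)$ and $a\in J$. The incident pairs are the pairs $(g\cL_\theta,g\ell_a)$.

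For a cocharacter $\mu$ of $S$, let $P(\mu)$ be the parabolic subgroup defined by the non-negative weights of $\mu$. The spaces $\cL_\theta$ and $\ell_a$ are the top weight spaces of the dominant cocharacters $\theta^\vee$ and $\theta^\vee+(s_a\theta)^\vee$, and their stabilizers in $G(\FF)$ are the corresponding groups $P(\mu)(\FF)$. Thus $\Gamma$ is the Lie geometry $\Delta_J$ of the building $\Delta$ of $G$. Its realization by subspaces of $\cL$ is its {\em adjoint embedding}. There are two cases.
\begin{itemize}
\item[(I)] $\Phi$ is not of type $C_n$ or $BC_n$ (we regard $B_2$ as $C_2$). Then $a$ is long, and $\ell_a=\cL_\theta\oplus\cL_{\theta-a}$ is the sum of two points.
\item[(II)] $\Phi$ is of type $C_n$ or $BC_n$. In the usual coordinates, $\theta=2\eps_1$, $a=\eps_1-\eps_2$ and $\ell_a=\cL_{2\eps_1}\oplus\cL_{\eps_1+\eps_2}\oplus\cL_{2\eps_2}$. We write $\eps_i^\vee$ for $(2\eps_i)^\vee$.
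\end{itemize}

\subsection{Some examples}

If $\Phi$ has type $B_n$ ($n\geq3$), $D_n$ ($n\geq 4$), $E_n$, $F_4$ or $G_2$, then $\dim(\cL_\theta)=1$ and the adjoint embedding is a projective embedding in the usual sense. Type $B_n$ gives line-grassmannians of quadrics. Type $F_4$ gives metasymplectic spaces, with $\dim(\cL)\in\{52,78,133,248\}$. Type $G_2$ gives Moufang hexagons, with $\dim(\cL)\in\{14,28,78,248\}$.

If $\Phi=A_n$, we get the point-hyperplane geometry over a central division algebra or an octonion division algebra. Its points have the dimension of that algebra.

In Case (II) the geometry is a polar space. The Moufang quadrangles of types $E_6$, $E_7$, $E_8$ occur here. For the split group $\mathrm{Sp}(2n,\FF)$ we get the veronesean embedding of the symplectic polar space $C_{n,1}(\FF)$.

\subsection{The universal cover}

Take the direct sum of copies of all points and all lines, and identify the copy of every point with its image in the copy of each incident line. The resulting vector space $\hL$ is the {\em universal cover} of the adjoint embedding (Ronan \cite{R}; see also Ronan and Smith \cite{RS}). A linear mapping on $\hL$ is the same as a family of linear mappings on the lines which agree on common points.

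The group $G(\FF)$ acts on $\hL$ and there is an equivariant projection $\pi:\hL\to\cL$. We put $K:=\ker(\pi)$. Every point or line $X$ has a {\em lift} $\widehat X\subseteq\hL$, which $\pi$ maps isomorphically onto $X$. We write $\hat v$ for the lift of $v\in X$. We shall constantly use the fact that the stabilizer of $X$ acts on $\widehat X$ as it does on $X$.

A projective embedding is {\em absolutely universal} if every projective embedding of the geometry is one of its projections. If the adjoint embedding is projective and an absolutely universal embedding exists, then the latter is $\hL$.

\section{The problem and the results of this paper}

The problem is to compute $\hL$. Let $d:\FF\to\Omega^1_\FF$ be the universal derivation of the ring $\FF$. The dual of $\Omega^1_\FF$ is $\Der(\FF)$, and the dimension of $\Omega^1_\FF$ is the derivation rank $\drk(\FF)$. This rank is zero exactly when $\FF$ is perfect of positive characteristic or algebraic over $\mathbb{Q}$.

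Suppose first that $G$ is split and not symplectic. The work of V\"olklein \cite{V} gives $\hL=\cL$ when $\drk(\FF)=0$, finite fields included. Smith and V\"olklein \cite{SV} discovered the role of derivations for $\mathrm{SL}(3,\FF)$. Cardinali, Giuzzi and Pasini \cite{CGP} proved that $K\cong\Omega^1_\FF$ in type $A_n$, and Pasini \cite{P} did the same in types $B_n$ ($n\geq 3$) and $D_n$. Both papers write $\Der_\Omega(\FF)$ for a copy of $\Omega^1_\FF$. They rely on generating sets over the prime field and on a computation of $H^1(G(\FF),\cL^*)$. De Schepper, Schillewaert and Van Maldeghem \cite{DSV} give bounds on the embedding ranks of long-root geometries, and \cite{P} reports work in progress by Busch and Van Maldeghem on the split types $E_n$.

The veronesean case $C_{n,1}(\FF)$ is left open in \cite{P}. For $n=2$, Cardinali and Pasini \cite{CP} showed that this embedding is its own universal cover over finite fields of odd order greater than $3$, but not over perfect fields of characteristic $2$.

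We solve the problem with no assumption on the type or on the form of $G$. We call $G$ {\em even symplectic} if $\ch(\FF)=2$ and $G$ has absolute type $C_m$ for some $m\geq 2$.

Let $\tau$ be the reduced Killing form of $\cL$. On the Chevalley lattice this is the Killing form divided by twice the dual Coxeter number (see \cite{GN}). It is invariant under all automorphisms of the group, hence defined on $\cL$, and it takes the value $\pm1$ on opposite long root vectors of a Chevalley basis. Choose a maximal $\FF$-torus $T\supseteq S$ and a Chevalley basis of $\cL_s:=\FF_s\otimes\cL$ relative to $T$. For $g\in G(\FF_s)$ this defines the logarithmic derivative $g^{-1}dg\in\Omega^1_{\FF_s}\otimes\cL_s$.

\begin{theorem}\label{main}
Suppose that $G$ is not even symplectic. Then there is an exact sequence of $G(\FF)$-modules
\[0\longrightarrow\Omega^1_\FF\longrightarrow\hL\stackrel{\pi}{\longrightarrow}\cL\longrightarrow 0\]
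with trivial action on $\Omega^1_\FF$. Explicitly, the rule
\[g\hat z~\longmapsto~\tau(g^{-1}dg,z)\oplus gz\qquad(g\in G(\FF),~z\in\cL_\theta)\]
defines an injective $\FF$-linear mapping $\hL\to\Omega^1_{\FF_s}\oplus\cL_s$ which maps $K$ onto $\Omega^1_\FF$. In particular, $\hL=\cL$ if and only if $\Der(\FF)=\{0\}$.
\end{theorem}

\begin{corollary}\label{absolute}
If $\Phi$ has type $B_n$ $(n\geq3)$, $D_n$ $(n\geq4)$, $E_6$, $E_7$, $E_8$ or $F_4$, then Theorem \ref{main} describes the absolutely universal projective embedding of $\Gamma$. Its dimension is $\dim(\cL)+\drk(\FF)$.
\end{corollary}
\noindent{\em Proof.} Kasikova and Shult \cite[Section 4]{KS} prove that every embeddable long-root geometry of one of these types has an absolutely universal embedding; see also \cite[Section 2]{CF}. \hfill$\Box$

\begin{theorem}\label{even}
Suppose that $G$ is even symplectic, of absolute type $C_m$, and put $r:=[\FF:\FF^2]$. Then $\hL$ is a hyperplane of the space $\Sym(\tV)$ defined in Subsection \ref{model}. If $r$ is finite then
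\[\dim(\hL)~=~\binom{2m+r+1}{2}-1,\]
and otherwise $\dim(\hL)=r$. The group $G(\FF)$ acts non-trivially on $K$.
\end{theorem}

The split orthogonal case of Corollary \ref{absolute} is the main theorem of \cite{P} for infinite fields; for finite fields that theorem is contained in \cite{V}. We do not treat finite fields here. For the hexagons we determine the universal cover, but we do not decide whether it is absolutely universal.

The use of the cocycle $g^{-1}dg$ comes from \cite{SV,CGP,P} and gives the lower bound for $K$. Our upper bound needs neither subfields nor the group $H^1(G(\FF),\cL^*)$. We show that one derivation $\FF\to K$ measures the failure of the root groups to act polynomially on $\hL$. Modulo its values, linear functionals on $\hL$ become regular sections of a vector bundle on a flag variety, and these are known.

\section{Root groups and spanning sets}

\subsection{A bit of notation}

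The weights of $\theta^\vee$ give a grading $\cL=\bigoplus_{i=-2}^2\cL(i)$, with $\cL(\pm2)=\cL_{\pm\theta}$. Write $P(\theta^\vee)=MQ$ and $P^-:=P(-\theta^\vee)=MQ^-$, where $M$ is the centralizer of $\theta^\vee$ and $Q$, $Q^-$ are the unipotent radicals. Let $Z\subseteq M$ be the centralizer of $S$. Order the absolute roots compatibly with $\Phi$. Let $\ta$ be the highest one, and let $e_\alpha$ denote the root vectors of our Chevalley basis. Recall that the $\FF$-points of a connected reductive or split unipotent group are Zariski dense, since $\FF$ is infinite.

If $c\in\Phi$ and $2c\notin\Phi$, there is a canonical isomorphism $x:\cL_c\to U_c$, given over $\FF_s$ by $x(\sum t_\alpha e_\alpha)=\prod x_\alpha(t_\alpha)$. The same formula identifies $\ell_a$ with an abelian subgroup of $G$. On $\cL$ we have $x(u)=1+\mathrm{ad}(u)+u^{(2)}+\cdots$, where $u^{(i)}$ is homogeneous of degree $i$ in $u\in\cL_c$ and raises weights by $ic$.

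The group $U_\theta$ is central in $Q$, and $Q/U_\theta$ is the vector group $\cL(1)$. If $\bar q\in\cL(1)$ is the image of $q\in Q(\FF)$, and $u\in\cL_a$ with $a\in J$, then
\begin{equation}\label{comm}
x(u)\,q~=~q\,x(u)\,x([u,\bar q]).
\end{equation}
The Bruhat decomposition of the rank one group $\langle Z,U_\theta,U_{-\theta}\rangle$ gives
\begin{equation}\label{rank1}
x(z)~\in~U_{-\theta}(\FF)\,n_z\,U_{-\theta}(\FF)\qquad(0\neq z\in\cL_\theta),
\end{equation}
where $n_z\in G(\FF)$ represents $s_\theta$.

Given $a\in J$, we always put $b:=\theta-a$ and $\cZ:=[\cL_a,\cL_b]\subseteq\cL_\theta$. The opposition involution preserves $J$. Hence $\ell_a$, $s_\theta\ell_a$ and their opposites are lines. These four lines are
\begin{equation}\label{four}
\cL_{\pm\theta}\oplus\cL_{\pm b}\oplus\cL_{\pm(b-a)},\qquad
\cL_{\pm\theta}\oplus\cL_{\pm a}\oplus\cL_{\pm(a-b)}.
\end{equation}
In Case (I) the last summands are zero. Vectors of these root spaces are always lifted inside these lines. There is no ambiguity, since a root space common to two of the lines is a point of both. In particular
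\begin{equation}\label{online}
x(u)\hat y~=~\hat y+\widehat{[u,y]}+\widehat{u^{(2)}y}\qquad(u\in\cL_a\cup\cL_b,~y\in\cL_{-\theta}).
\end{equation}
Put $N:=\hL_a\oplus\hL_b\oplus\hL_\theta$. Clearly $N\cap K=0$. The group $Q(\FF)$ stabilizes all lines through $\cL_\theta$. So it stabilizes $N$ and fixes the vectors of $\hL_{\pm(a-b)}$ modulo $N$, while $U_\theta(\FF)$ fixes these vectors.

\subsection{Spanning sets}

Let $G_a$ be the Levi subgroup generated by $Z$ and $U_{\pm a}$.

\begin{lemma}\label{span}
The following hold.
\begin{itemize}
\item[$(1)$] The points span $\cL$. Over $\FF_s$, the $Z$-module $\cL_\theta$ is generated by $e_{\ta}$. The line $\ell_a$ is spanned by $U_{-a}(\FF)\cL_\theta$; in particular $[\cL_{-a},\cL_\theta]=\cL_b$.
\item[$(2)$] As an $\FF$-variety, $Q$ is a direct product of one-parameter subgroups $t\mapsto m\,x(tu)\,m^{-1}$, with $m\in M(\FF)$ and $u\in\cL_\theta\cup\bigcup_{a\in J}\cL_a$.
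\item[$(3)$] If $G$ is not even symplectic then $\cZ=\cL_\theta$.
\end{itemize}
\end{lemma}
\noindent{\em Proof.} (1) As $G$ is simply connected, $\cL_s$ is the Weyl module of highest weight $\ta$ (see \cite[Section 2]{Ga}). So it is obtained from $e_{\ta}$ by applying divided powers of negative root vectors. Comparing $S$-weights, we see that $e_{\ta}$ generates $\cL_\theta$ under $Z$ and $\ell_a$ under $G_a$. The claims follow by density, since $U_{-a}ZU_a$ is open in $G_a$.

(2) Let $\gamma$ be a non-simple absolute root of degree $1$. Then $\gamma-\beta$ is a root for some simple root $\beta$ of degree $0$. Indeed, in the complex Lie algebra of the same type, the part of degree $1$ is spanned by iterated brackets of simple root vectors in which the unique factor of degree $1$ is innermost. If $\gamma-i\beta$ is the bottom of the $\beta$-string through $\gamma$, then the $i$-th divided power of $e_\beta$ maps $e_{\gamma-i\beta}$ to $\pm e_\gamma$. By induction on the height, the spaces $\cL_a$ with $a\in J$ generate the $M$-module $\cL(1)$. By density, $\cL(1)=Q/U_\theta$ has a basis of vectors $mu$ with $m\in M(\FF)$ and $u\in\bigcup_{a\in J}\cL_a$. This gives (2).

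(3) In Case (I), apply $s_a$ to the equality $[\cL_{-a},\cL_\theta]=\cL_b$. In Case (II), since $\cZ$ is a $Z$-submodule, it suffices to show that it contains $e_{\ta}$ over $\FF_s$. By (1) we have $[\cL_{-a},e_{\ta}]\neq0$. So $\ta=\beta+\gamma$ for absolute roots $\beta$ and $\gamma$ restricting to $a$ and $b$. The absolute types $F_4$ and $G_2$ do not occur in Case (II). Hence $[e_\beta,e_\gamma]$ is $\pm e_{\ta}$, or possibly $\pm2e_{\ta}$ in types $B$ and $C$.

Only type $B_m$ with $m\geq3$ and $\ch(\FF)=2$ remains. Then $G$ is the spin group of a quadratic form of Witt index $2$, and $\dim(\cL_\theta)=1$. The bracket $\cL_a\times\cL_b\to\cL_\theta$ is the polar form of the anisotropic kernel. This form has dimension $2m-3\geq3$ and a $1$-dimensional radical, so it is non-zero. \hfill$\Box$

\begin{lemma}\label{cell}
The space $\hL$ is spanned by $Q(\FF)\hL_{-\theta}$.
\end{lemma}
\noindent{\em Proof.} Let $U$ be generated by the positive root groups. The span of $Q(\FF)\hL_{-\theta}$ is stable under $U(\FF)$. By the Bruhat decomposition, it suffices to show that it contains $\hL_c$ for every Weyl conjugate $c$ of $\theta$. We use induction on the height of $c$.

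If $c\neq-\theta$, write $c=w\theta$ with $w$ as long as possible. As $w$ is not the longest element, $wa>0$ for some simple root $a$. The maximality of $w$ forces $a\in J$. By Lemma \ref{span}(1), the line $w\ell_a$ through $\cL_c$ is spanned by $U_{wa}(\FF)\cL_{ws_a\theta}$. The same holds for the lifts, and $ws_a\theta$ is lower than $c$. \hfill$\Box$

\section{Derivations and the action of the highest root group}

The next proposition is the key to both theorems.

\begin{proposition}\label{key}
If $z\in\cZ$ and $w\in\cL_{-a}\cup\cL_{-b}$, then $x(z)\hat w=\hat w+\widehat{[z,w]}$.
\end{proposition}

In Case (I) this is immediate, because $s_b\ell_a=\cL_{-b}\oplus\cL_a$ and its opposite are lines stabilized by $U_\theta$. Case (II) will be proved in Section \ref{quad} and, for even symplectic groups, in Subsection \ref{keyeven}. Those proofs do not use the rest of the present section.

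For $t\in\FF$, $z\in\cZ$ and $y\in\cL_{-\theta}$ put
\begin{equation}\label{delta}
\delta_t(z,y)~:=~(x(tz)-1)\hat y-t\,(x(z)-1)\hat y-(t^2-t)\,\widehat{z^{(2)}y}.
\end{equation}
Applying $\pi$, we see that $\delta_t(z,y)\in K$.

\begin{lemma}\label{der}
Let $z\in\cZ$ and $y\in\cL_{-\theta}$.
\begin{itemize}
\item[$(1)$] The groups $U_a(\FF)$ and $U_b(\FF)$ fix $(x(z)-1)\hat y$ modulo $N$.
\item[$(2)$] For $u\in\cL_a$ and $v\in\cL_b$, the vector $\delta_t([u,v],y)$ depends only on $t$, $u$ and $[v,y]$.
\item[$(3)$] $\delta_t(z,y)$ is $\FF$-bilinear in $(z,y)$ and is a derivation in $t$.
\end{itemize}
\end{lemma}
\noindent{\em Proof.} For $u\in\cL_a\cup\cL_b$, formula (\ref{online}) and Proposition \ref{key} give
\[(x(u)-1)(x(z)-1)\hat y~=~(x(z)-1)(x(u)-1)\hat y~=~\widehat{[z,[u,y]]}~\in~N.\]
This is (1). Write $\eta(u,w)$ for the class of $(x(u)-1)\hat w$ in $\hL/N$; it is linear in $w$. By (\ref{comm}), the group generated by $U_a(\FF)$ and $U_b(\FF)$ contains $x(\cZ)$. So (1) shows that $\eta(z,y)$ is additive in $z\in\cZ$. We have $\delta_t(z,y)+N=\eta(tz,y)-t\eta(z,y)$ and $K\cap N=0$. Hence $\delta_t(z,y)$ is additive in $t$ and in $z$. It is clearly linear in $y$.

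Let $u\in\cL_a$ and $v\in\cL_b$. By (\ref{comm}),
\[x(v)x(u)\,(x([u,v])-1)~=~(x(u)-1)(x(v)-1)-(x(v)-1)(x(u)-1).\]
Apply both sides to $\hat y$ and reduce modulo $N$. By (1) and (\ref{online}) we get
\[\eta([u,v],y)~=~\eta(u,[v,y])-\eta(v,[u,y]).\]
The last term is linear in $u$. Therefore
\[\delta_t([u,v],y)+N~=~\eta(tu,[v,y])-t\,\eta(u,[v,y]).\]
This proves (2). The right side is linear in $v$, so $\delta_t$ is linear in $z$. Finally,
\[\delta_{st}(z,y)~=~\delta_s(tz,y)+s\,\delta_t(z,y)~=~t\,\delta_s(z,y)+s\,\delta_t(z,y),\]
where the first equality is immediate modulo $N$. \hfill$\Box$

\begin{lemma}\label{poly}
Suppose that $[\cL_a,\cL(1)]\subseteq\cZ$. Let $K_0$ be a $G(\FF)$-invariant subspace of $K$ containing all vectors $\delta_t(z,y)$. Then for every $u\in\cL_a\cup\cZ$ there are linear operators $X_1$, $X_2$ on $\hL/K_0$ such that $x(tu)$ acts as $1+tX_1+t^2X_2$ for all $t\in\FF$.
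\end{lemma}
\noindent{\em Proof.} By Lemma \ref{cell}, it suffices to show that, modulo $K_0$, the vector $x(tu)q\hat y$ is a polynomial of degree at most $2$ in $t$, for $q\in Q(\FF)$ and $y\in\cL_{-\theta}$. If $u\in\cZ$, then $x(tu)$ commutes with $q$ and (\ref{delta}) applies. If $u\in\cL_a$, put $z:=[u,\bar q]$. Then
\[x(tu)q\hat y~=~q\,x(tz)x(tu)\hat y~=~q\left(x(tz)\hat y+t\,x(tz)\widehat{[u,y]}+t^2\,\widehat{u^{(2)}y}\right).\]
We conclude by (\ref{delta}) and Proposition \ref{key}. \hfill$\Box$

\section{Proof of Proposition \ref{key} when $G$ is not even symplectic}\label{quad}

We are in Case (II), so $a=\eps_1-\eps_2$ and $b=\eps_1+\eps_2$. Put $\ell:=\ell_a$ and let $\ell^-$ be the opposite line. Let $R$ be the abelian group $x(\ell)$ and $I$ the augmentation ideal of the commutative algebra $\FF[R]$. Put
\[\cW~:=~\FF[R]\,\hat\ell^-~\subseteq~\hL.\]
Let $G'$ be the reductive subgroup containing $Z$ whose relative roots are $\pm a,\pm b,\pm2\eps_1,\pm2\eps_2$. The proof of Lemma \ref{cell}, applied to $G'$, shows that $\cW$ is the span of $G'(\FF)\hL_\theta$. So $\cW$ is stable under $G'(\FF)$ and contains the lifts of the four lines (\ref{four}).

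\begin{lemma}\label{nil}
We have $I^{\dim(\ell)}\cW=0$.
\end{lemma}
\noindent{\em Proof.} For a subspace $X$ of codimension $k$ in $\hat\ell^-$, let $A(X)$ be its annihilator in $\FF[R]$. We prove by induction on $k$ that $I^kA(X)\cW=0$. The case $X=0$ is the lemma, and the case $k=0$ is trivial.

Let $k>0$. By Lemma \ref{span}(1), the elements $g\in G_a(\FF)$ with $g\hL_{-\theta}\not\subseteq X$ are dense in $G_a$. So the corresponding points $g\cL_{2\eps_2}$ span $\ell$. Hence $I$ is generated by the elements $x(r)-1$ with $r$ in one of these points. If $r\in g\cL_{2\eps_2}$ then $x(r)$ fixes every vector of $g\hL_{-\theta}$. Thus $(x(r)-1)A(X)\subseteq A(X+g\hL_{-\theta})$, and the inductive hypothesis applies. \hfill$\Box$

\medskip

Consider the biadditive $G_a(\FF)$-equivariant mapping
\[\beta:\ell\times\ell^-\to I\cW/I^2\cW,\qquad \beta(r,w):=(x(r)-1)\hat w+I^2\cW.\]
The ring $\FF\otimes_\ZZ\FF$ acts on such mappings by $((s\otimes t)\phi)(r,w):=\phi(sr,tw)$. Let $\fJ$ be the ideal generated by the elements $t\otimes1-1\otimes t$.

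\begin{lemma}\label{diag}
We have $\fJ^3\beta=0$.
\end{lemma}
\noindent{\em Proof.} Let $u,u'\in\cL_a$, $v,v'\in\cL_b$ and $y\in\cL_{-\theta}$. By Weyl conjugates of Lemma \ref{span}(1) and (3), the vectors
\[(x(v)-1)(x(v')-1)\hat y~=~\widehat{[v,[v',y]]}\]
span $\hL_{2\eps_2}$. So $\hL_{2\eps_2}\subseteq I^2\cW$, and by (\ref{online}) the element $\beta(v,y)$ is the class of $\widehat{[v,y]}$. Also $\beta(\cL_{2\eps_2},y)=0$. Hence $\beta$ is $\FF$-bilinear on $(\cL_b+\cL_{2\eps_2})\times\cL_{-\theta}$.

Consequently every $\phi\in\fJ\beta$ vanishes on this set and on its translates by $G_a(\FF)$. The translate by $s_a$ is $(\cL_b+\cL_\theta)\times\cL_{-2\eps_2}$. Expanding $\phi(x(u)v,x(u)y)=0$, we therefore obtain
\begin{equation}\label{three}
\phi(v,[u,y])+\phi([u,v],y)+\phi([u,v],[u,y])~=~0.
\end{equation}
The first two terms are additive in $u$, hence so is the third:
\[\phi([u,v],[u',y])+\phi([u',v],[u,y])~=~0.\]
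Use this once with $u'=tu$, and once with $u'=u$ and $ty$ in place of $y$. Subtracting gives
\[\phi(t[u,v],[u,y])~=~\phi([u,v],t[u,y]).\]
So the third term of (\ref{three}) vanishes when $\phi\in\fJ^2\beta$. For such $\phi$ we get
\[\phi(t[u,v],y)~=~-\phi(v,t[u,y])~=~\phi([u,v],ty).\]
As $\cZ=\cL_\theta$, every $\phi\in\fJ^3\beta$ vanishes on $\cL_\theta\times\cL_{-\theta}$. It then vanishes on $\ell\times\cL_{-\theta}$ and, by equivariance, on $\ell\times\ell^-$. \hfill$\Box$

\medskip

\noindent{\em End of the proof of Proposition \ref{key}.} Put $\mu:=\eps_1^\vee+\eps_2^\vee$. The group $I^k\cW/I^{k+1}\cW$ is generated by the values of the multiadditive mapping
\[\beta_k(r_1,\dots,r_k,w)~:=~(x(r_1)-1)\cdots(x(r_k)-1)\hat w+I^{k+1}\cW.\]
For $t\in\FF$, let $t_i$ be the operator on multiadditive mappings which multiplies the argument $r_i$ by $t$. Let $t_0$ do the same for $w$. In the commutative ring generated by these operators, let $\fJ_i$ be the ideal generated by all $t_i-t_0$. By Lemma \ref{diag} we have $\fJ_i^3\beta_k=0$. So a power of $\fJ_1+\dots+\fJ_k$ kills $\beta_k$. For $t\neq0$,
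\[(\mu(t)-t^{2k-2})\circ\beta_k~=~(t_1^2\cdots t_k^2\,t_0^{-2}-t_0^{2k-2})\,\beta_k,\]
and the operator on the right lies in $\fJ_1+\dots+\fJ_k$. Thus $\mu(t)-t^{2k-2}$ is nilpotent on $I^k\cW/I^{k+1}\cW$.

Choose $t$ such that the powers $t^{2i}$ with $|i|\leq\dim(\ell)$ are distinct. By Lemma \ref{nil}, $\cW$ is the sum of the generalized eigenspaces of $\mu(t)$ for the eigenvalues $t^{2k-2}$ with $0\leq k<\dim(\ell)$. The one for $t^{-2}$ is $\hat\ell^-$, because $\cW=\hat\ell^-+I\cW$. An element of $G'(\FF)$ inverts $\mu$. So the only eigenvalues are $t^{-2}$, $1$ and $t^2$, and the generalized eigenspace for $t^2$ is $\hat\ell$. Hence $\mu(t)$ is unipotent on $K\cap\cW$.

The same holds for the $G'(\FF)$-conjugate $(\eps_1^\vee-\eps_2^\vee)(t)$ of $\mu(t)$. It therefore holds for the quotient $\eps_2^\vee(t^2)$ of these two commuting elements. Now $x(z)\hat w-\hat w-\widehat{[z,w]}$ belongs to $K\cap\cW$, and $\eps_2^\vee(t^2)$ multiplies it by $t^{\pm2}\neq1$. So it is zero. \hfill$\Box$

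\section{Proof of Theorem \ref{main}}

In this section $G$ is not even symplectic, so $\cZ=\cL_\theta$ for every $a\in J$.

\subsection{A derivation with values in the kernel}

\begin{lemma}\label{partial}
There is a derivation $\partial:\FF\to K$ such that $\delta_t(z,y)=\tau(z,y)\,\partial t$ for all $t$, $z$ and $y$. Its values are fixed by $G(\FF)$.
\end{lemma}
\noindent{\em Proof.} Let $Y$ be the span of $\hL_\theta$ and $U_\theta(\FF)\hL_{-\theta}$, and put $K_1:=K\cap Y$. Then $K_1$ contains every $\delta_t(z,y)$. It is stable under $M(\FF)$ and, by (\ref{rank1}), under the representatives of $s_\theta$.

Write $k\in K_1$ as $\hat y_0+\sum_i(x(z_i)-1)\hat y_i+\hat z_0$, with all $y_i\in\cL_{-\theta}$ and $z_i\in\cL_\theta$. Applying $\pi$ gives $y_0=0$. By Lemma \ref{der}(1), for every $a\in J$ the groups $U_a(\FF)$ and $U_b(\FF)$ fix $k$ modulo $N$. As $N\cap K=0$, they fix $k$. By Lemma \ref{span}(2) and (3), $Q(\FF)$ centralizes $K_1$. Conjugating by $s_\theta$, we see that $G^+:=\langle Q(\FF),Q^-(\FF)\rangle$ centralizes $K_1$.

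The closure of $G^+$ is normalized by $Q$, $Q^-$ and $M$, so it is $G$. Considering the open set $QMQ^-$ and its translates, we deduce that $G^+\cap M(\FF)$ is dense in $M$ and that $G(\FF)=G^+M(\FF)$.

The mapping $\delta_t$ is bilinear and $M(\FF)$-equivariant. So, for every linear functional $f$ on $K_1$, the form $f\circ\delta_t$ is invariant under $G^+\cap M(\FF)$, hence under $M$. By Lemma \ref{span}(1) and $T$-invariance, an $M$-invariant bilinear form on $\cL_\theta\times\cL_{-\theta}$ is determined by its value at $(e_{\ta},e_{-\ta})$. It is therefore a multiple of $\tau$. Hence $\delta_t=\tau\cdot\partial t$ for a unique $\partial t\in K_1$. This vector is fixed by $G^+$ and, by uniqueness, by $M(\FF)$. Lemma \ref{der}(3) shows that $\partial$ is a derivation. \hfill$\Box$

\subsection{The upper bound}

\begin{lemma}\label{upper}
The values of $\partial$ span $K$.
\end{lemma}
\noindent{\em Proof.} Let $K_0$ be their span and let $f$ be a linear functional on $\hL/K_0$. Define $\varphi:G(\FF)\to\cL_{-\theta}^*$ by $\varphi(g)(y):=f(g\hat y)$. Then $\varphi$ determines $f$, and
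\begin{equation}\label{ind}
\varphi(gp)(y)~=~\varphi(g)(py)\qquad(p\in P^-(\FF)).
\end{equation}
By Lemmas \ref{span}(2) and \ref{poly}, for every $g\in G(\FF)$ the mapping $q\mapsto\varphi(gq)$ is polynomial on $Q(\FF)$. So, on the $\FF$-points of the open set $gQP^-\cong Q\times P^-$, the mapping $\varphi$ is given by an $\FF$-morphism. Since $G(\FF)$ is dense, these open sets cover $G$ and the morphisms agree on the overlaps. Thus $\varphi$ extends to an $\FF$-morphism on $G$ which satisfies (\ref{ind}) identically.

Over $\FF_s$, a morphism satisfying (\ref{ind}) is determined by the function $g\mapsto\varphi(g)(e_{-\ta})$, because $e_{-\ta}$ generates the $M$-module $\cL_{-\theta}$. This function belongs to the induced module $H^0(\ta)$, which has dimension $\dim(\cL)$ by Weyl's character formula \cite[II.5.11]{J}. Hence $\dim(\hL/K_0)\leq\dim(\cL)$. As $\pi$ is surjective, $K=K_0$. \hfill$\Box$

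\subsection{End of the proof}

Put $\Omega_s:=\Omega^1_{\FF_s}$. Since $\FF_s$ is separable algebraic over $\FF$, we have $\Omega_s=\FF_s\otimes_\FF\Omega^1_\FF$. Regard $\FF_s\oplus\Omega_s$ as a ring with $\Omega_s^2=0$. The Chevalley basis provides a $\ZZ$-form of $G$ over $\FF_s$. So the ring homomorphism $t\mapsto t+dt$ sends $g\in G(\FF_s)$ to an element $g'\in G(\FF_s\oplus\Omega_s)$. The logarithmic derivative of $g$ is $\omega(g):=g^{-1}g'\in\Omega_s\otimes\cL_s$. It satisfies $\omega(gh)=\omega(h)+h^{-1}\omega(g)$. Hence
\[g(\xi\oplus v)~:=~(\xi+\tau(\omega(g),v))\oplus gv\]
defines an action of $G(\FF_s)$ on $\Omega_s\oplus\cL_s$.

Let $X$ be $\cL_\theta$ or $\ell_a$, with stabilizer $P(\mu)(\FF)$. The group $P(\mu)$ comes from our $\ZZ$-form. So for $g\in P(\mu)(\FF)$ the element $\omega(g)$ involves only non-negative weights of $\mu$. As $X$ has positive weight, $\tau(\omega(g),X)=0$. Therefore $gv\mapsto g(0\oplus v)$ is well defined on every point or line $gX$. These mappings are compatible with incidence, so they define an equivariant $\FF$-linear mapping $j:\hL\to\Omega_s\oplus\cL_s$. This is the mapping in the statement, and its second component is $\pi$.

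For $z=\sum z_\alpha e_\alpha\in\cL_\theta$ we have $\omega(x(z))=\sum dz_\alpha\otimes e_\alpha$. So (\ref{delta}) gives
\[j(\delta_t(z,y))~=~\tau\big(\omega(x(tz))-t\,\omega(x(z)),\,y\big)~=~\tau(z,y)\,dt,\]
that is, $j(\partial t)=dt$. The linear mapping $\Omega^1_\FF\to K$ induced by $\partial$ is surjective by Lemma \ref{upper}. Its composite with $j$ is the inclusion $\Omega^1_\FF\subseteq\Omega_s$. Hence it is bijective and $j$ is injective. Theorem \ref{main} is proved. \hfill$\Box$

\section{The even symplectic groups}

\subsection{A tensor model}\label{model}

Let $G$ be even symplectic. There are a central division $\FF$-algebra $D$ with an $\FF$-linear involution $\alpha\mapsto\bar\alpha$, and a non-degenerate hermitian form $h$ on a right $D$-space $V$, such that $G$ is the isometry group of $h$ and every $h(v,v)$ belongs to $\Sigma_0$ (see \cite[\S4 and \S26]{KMRT}). Here
\[\tr(\alpha):=\alpha+\bar\alpha,\qquad\Sigma_0:=\tr(D)~\subseteq~\Sigma:=\{p\in D\mid \bar p=p\}.\]
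The Witt index of $h$ is $n$. Choose pairwise orthogonal hyperbolic pairs $(e_i,e_{-i})$, for $1\leq i\leq n$, such that $S$ has weight $\pm\eps_i$ on $e_{\pm i}$.

For a right $D$-space $X$, write $v\alpha w^*$ for the tensor $v\alpha\otimes w$ in $X\otimes_D\overline X$. Let $\Sym(X)$ be the $\FF$-space of tensors fixed by $v\alpha w^*\mapsto w\bar\alpha v^*$. Reading $w^*$ as $h(w,\cdot)$, we have $\cL=\Sym(V)$. The points and lines of $\Gamma$ are the spaces $\Sym(X)$, with $X\subseteq V$ totally isotropic of dimension $1$ and $2$ respectively.

Choose a sesquilinear form $\sigma$ with $h(v,w)=\sigma(v,w)+\overline{\sigma(w,v)}$. We take it to be an orthogonal sum of a form on the anisotropic kernel and of the forms $(e_i\alpha+e_{-i}\beta,\,e_i\alpha'+e_{-i}\beta')\mapsto\bar\beta\alpha'$. The quotient $V_0:=\Sigma/\Sigma_0$ is a right $D$-space under $[p]\alpha:=[\bar\alpha p\alpha]$. Put
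\[\tV:=V\oplus V_0,\qquad\tilde v:=v+[\sigma(v,v)]\quad(v\in V\mbox{ isotropic}).\]
This is the familiar pseudo-quadratic model of the polar space (Tits \cite[Chapter 8]{T2}; see \cite{DP} for $D=\FF$). The mapping $v\mapsto\tilde v$ is $D$-linear on every totally isotropic subspace. It is equivariant for the linear action $g(v+[p]):=gv+[p+\sigma(gv,gv)+\sigma(v,v)]$ of $G(\FF)$ on $\tV$. So we obtain an equivariant linear mapping
\[j:\hL\to\Sym(\tV),\qquad\widehat{vpv^*}\mapsto\tilde vp\tilde v^*\quad(v\mbox{ isotropic},~p\in\Sigma).\]
We shall prove that $j$ is injective and that its image is a hyperplane.

\begin{lemma}\label{prod}
The products $pp'$ with $p,p'\in\Sigma$ generate $D$ additively. If a biadditive mapping $\phi$ on $\Sigma_0\times\Sigma$ satisfies $\phi(\tr(\alpha),p)=\phi(\tr(p\alpha),1)$ for all $\alpha\in D$ and $p\in\Sigma$, then $\phi=0$.
\end{lemma}
\noindent{\em Proof.} Over a splitting field, $D$ becomes $E\otimes E$ for a space $E$ with a non-degenerate symmetric bilinear form $(\cdot,\cdot)$, and $\Sigma$ contains all tensors $v\otimes v$. Their products $(v,w)\,v\otimes w$ span $E\otimes E$. This gives the first claim. For the second, take $\alpha=p'\in\Sigma$ to get $\phi(\tr(pp'),1)=0$. Hence $\phi(\Sigma_0,1)=0$, and then $\phi=0$. \hfill$\Box$

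\medskip

Put $V_1:=\{e_1,e_{-1}\}^\perp$ and $\tV_1:=V_1\oplus V_0$. Extend $h$ to $\tV_1$ with radical $V_0$. For $u\in V_1$ and $c\in D$ with $\tr(c)=h(u,u)$, a unique element $q(u,c)\in Q(\FF)$ maps $e_{-1}$ to $e_{-1}+u+e_1c$. These are all the elements of $Q(\FF)$, and
\[q(u,c)\,q(u',c')~=~q(u+u',\,c+c'+h(u,u')).\]
It follows that $[\cL(1),\cL(1)]=\cZ=e_1\Sigma_0e_1^*$, and that
\[\rho:Q(\FF)\to\tV_1,\qquad\rho(q(u,c)):=u+[c+\sigma(u,u)]\]
is a surjective homomorphism. Its kernel is the commutator subgroup $q(0,\Sigma_0)=x(\cZ)$.

By Witt's theorem, the elements $q(u,0)$ with $u\in V_1$ isotropic are $M(\FF)$-conjugate to elements of $U_a(\FF)$. Their images $\tilde u$ generate $\tV_1$ additively. To see this, use the vectors of $e_{\pm2}D$ and the isotropic vectors $e_{-2}+u'+e_2c$ with $u'\perp e_{\pm 2}$. Their commutators generate $\ker(\rho)$. So these elements generate $Q(\FF)$.

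\subsection{Proof of Proposition \ref{key}}\label{keyeven}

Write $\Delta_r:=x(r)-1$ for $r\in\ell_a$; these operators commute. Let $z,z'\in\cL_\theta$ and $w\in\cL_{-b}$. We first show that
\begin{equation}\label{square}
\Delta_{z'}\Delta_z\hat w~=~0.
\end{equation}
We may assume that $w=[u,y]$ with $0\neq u\in\cL_a$ and $y\in\cL_{-\theta}$. For $r\in\cL_{2\eps_2}$, formula (\ref{online}) gives $\Delta_r\Delta_z\,x(tu)\hat y=t\,\Delta_r\Delta_z\hat w$. So $\Delta_r\Delta_z\hat w$ is fixed by $x(r')$ whenever $r'\in x(tu)\cL_{2\eps_2}$ with $t\neq0$. The sum of these subspaces contains $u^{(2)}\cL_{2\eps_2}=\cL_\theta$. Hence $\Delta_r\Delta_{z'}\Delta_z\hat w=0$, that is, $U_{2\eps_2}(\FF)$ fixes $\Delta_{z'}\Delta_z\hat w$.

The group $U_{-2\eps_2}(\FF)$ also fixes this vector, as it fixes $\hat w$ and commutes with $U_\theta$. These two groups generate a group containing every $\eps_2^\vee(t)$, and $\eps_2^\vee(t)$ multiplies the vector by $t^{-1}$. This proves (\ref{square}). By conjugation it remains true after changing the signs of $\eps_1$ or $\eps_2$.

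By (\ref{square}), the vector $k(z,w):=\Delta_z\hat w-\widehat{[z,w]}$ is biadditive in $(z,w)$ and fixed by $U_\theta(\FF)$. If $z\neq0$, then (\ref{rank1}) gives $x(z)\hat w=x(y')\hat w'$ with $y'\in\cL_{-\theta}$ and $w'\in\cL_a$. Comparing images under $\pi$, we get $k(z,w)=(x(y')-1)\hat w'-\widehat{[y',w']}$. So $k(z,w)$ is fixed by $U_{-\theta}(\FF)$ as well.

For $0\neq p\in\Sigma$, the field $\FF(p)$ lies in $\Sigma$. So the groups $U_{\pm\theta}(\FF)$ generate a group containing $\mathrm{SL}(2,\FF(p))$, and in particular the isometry $e_{\pm1}\mapsto e_{\pm1}p^{\pm1}$ which fixes $V_1$. Write $k(c,\alpha)$ for $k(z,w)$ when $z=e_1ce_1^*$ and $w=e_{-1}\alpha e_{-2}^*+e_{-2}\bar\alpha e_{-1}^*$. Invariance under this isometry gives $k(p^2,\alpha)=k(1,p\alpha)$. The right side is additive in $p$, so $k(\tr(pp'),\alpha)=0$ for all $p,p'\in\Sigma$. By Lemma \ref{prod}, $k(\Sigma_0,\alpha)=0$, as required. The case $w\in\cL_{-a}$ follows by interchanging $e_2$ and $e_{-2}$. \hfill$\Box$

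\subsection{Proof of Theorem \ref{even}}

For $p\in\Sigma$ put $y_p:=e_{-1}pe_{-1}^*$. With $u=e_1e_{-2}^*+e_{-2}e_1^*\in\cL_a$ and $v=e_1\alpha e_2^*+e_2\bar\alpha e_1^*\in\cL_b$, we have
\[[u,v]=e_1\tr(\alpha)e_1^*,\qquad[v,y_p]=e_{-1}\,p\alpha\,e_2^*+e_2\,\overline{p\alpha}\,e_{-1}^*.\]
So Lemmas \ref{der} and \ref{prod} give $\delta_t=0$, and Lemma \ref{poly} applies with $K_0=0$.

Conjugation by $\theta^\vee$ shows that the operator $X_i$ of that lemma has weight $i$. Hence every $q\in Q(\FF)$ acts on $\hL$ as a finite sum $1+q_1+q_2+\cdots$, where $q_i$ has weight $i$. By Lemma \ref{cell}, $\hL$ is the direct sum of weight spaces $\hL(i)$ of $\theta^\vee$, with $i\geq-2$. We have $\hL(-2)=\hL_{-\theta}$, and $\hL(i-2)$ is spanned by the vectors $q_i\hat y_p$. As $s_\theta$ interchanges $\hL(i)$ and $\hL(-i)$, we need only study $j$ in the weights $-2$, $-1$ and $0$. In weight $-2$ it is bijective.

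\subsubsection{Weight $-1$}

We have $(qq')_1=q_1+q'_1$. So $q_1=X(\rho(q))$ for an additive mapping $X$ on $\tV_1$. Conjugation by $\theta^\vee$ shows that $X$ is $\FF$-linear. Put $\nu(u):=X(u)\hat y_1$. Then
\begin{equation}\label{nu}
X(u)\hat y_p~=~\nu(up)\qquad(u\in\tV_1,~p\in\Sigma).
\end{equation}
Indeed, by additivity we may assume that $u=\tilde v$ with $v\in V_1$ isotropic. Both sides are then the lift of $vpe_{-1}^*+e_{-1}pv^*$ in the line $\Sym(\langle e_{-1},v\rangle)$. So $\hL(-1)=\nu(\tV_1)$. As $j(\nu(u))=ue_{-1}^*+e_{-1}u^*$, the mapping $j$ is bijective in weight $-1$.

\subsubsection{Weight $0$}

The weight $0$ part of $\Sym(\tV)$ is $\Sym(\tV_1)\oplus D$, where $D$ records the coefficient of $e_1e_{-1}^*$. For $q=q(u,c)$ we have
\[j(q_2\hat y_p)~=~\rho(q)\,p\,\rho(q)^*\oplus cp.\]
To prove injectivity, we show that every linear functional $f$ on $\hL(0)$ has the form $(\Lambda\oplus\lambda)\circ j$, for $\FF$-linear functionals $\Lambda$ on $\Sym(\tV_1)$ and $\lambda$ on $D$.

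Put $\gamma(q,p):=f(q_2\hat y_p)$ and $\xi(u,w):=f(X(u)\nu(w))$. Thus $\xi$ is an $\FF$-bilinear form on $\tV_1$. From $(qq')_2=q_2+q_2'+q_1q_1'$ and (\ref{nu}) we get
\begin{equation}\label{gamma}
\gamma(qq',p)~=~\gamma(q,p)+\gamma(q',p)+\xi(\rho(q),\rho(q')p).
\end{equation}
In particular $\phi(c,p):=\gamma(q(0,c),p)$ is biadditive on $\Sigma_0\times\Sigma$. Comparing $qq'$ with $q'q$ gives $\xi(u,wp)+\xi(w,up)=\phi(\tr\,h(u,w),p)$. Add the same identity with $(up,w,1)$ in place of $(u,w,p)$. We obtain
\begin{equation}\label{balance}
\xi(u,wp)+\xi(up,w)~=~\phi(\tr\,h(u,w),p)+\phi(\tr(p\,h(u,w)),1).
\end{equation}

Make $B:=\tV_1\otimes_\FF\tV_1$ a $D$-bimodule by $\alpha(u\otimes w)\beta:=u\bar\alpha\otimes w\beta$. Then $h:B\to D$ is a surjective bimodule mapping. By (\ref{balance}), we have $\xi(\zeta\alpha)=\xi(\alpha\zeta)$ for $\zeta\in\ker(h)$ and $\alpha\in\Sigma$. By Lemma \ref{prod}, the same holds for all $\alpha\in D$. The algebra $D\otimes_\FF D^{\mathrm{op}}$ is semisimple, so $\ker(h)$ has a bimodule complement $B'$.

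Adding $(0\oplus\lambda)\circ j$ to $f$ adds $\lambda\circ h$ to $\xi$. So we may assume that $\xi(B')=0$. Then $\xi$ is {\em balanced}, meaning that $\xi(u\bar\alpha,w)=\xi(u,w\alpha)$ for all $u,w\in\tV_1$ and $\alpha\in D$.

Now (\ref{balance}) and Lemma \ref{prod} give $\phi=0$. Hence $\gamma(q,p)$ depends only on $\rho(q)$ and $p$; we denote it by $\gamma_0(\rho(q),p)$. Choose a totally ordered $D$-basis $(u_i)$ of $\tV_1$ with $u_i=\tilde v_i$ and $v_i\in V_1$ isotropic. A computation in the line $\Sym(\langle e_{-1},v_i\rangle)$ gives $\gamma_0(u_i\alpha,p)=\gamma_0(u_i,\alpha p\bar\alpha)$. So, for $u=\sum u_i\alpha_i$, formula (\ref{gamma}) yields
\[\gamma_0(u,p)~=~\sum_i\gamma_0(u_i,\alpha_ip\bar\alpha_i)+\sum_{i<k}\xi(u_i,\,u_k\,\alpha_kp\bar\alpha_i).\]
This is an $\FF$-linear function of the coefficients $\alpha_kp\bar\alpha_i$ of $upu^*$. Hence $f=(\Lambda\oplus0)\circ j$ for some $\Lambda$. Thus $j$ is injective.

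\subsubsection{The image}

Suppose that $(\Lambda\oplus\lambda)\circ j=0$ on $\hL(0)$. The tensors $upu^*$ span $\Sym(\tV_1)$, so $\lambda$ determines $\Lambda$. By (\ref{gamma}) we have $\lambda(h(u,w))=\Lambda(uw^*+wu^*)$, and the right side is balanced. So $\lambda(\alpha\beta)=\lambda(\beta\alpha)$ for all $\alpha,\beta\in D$, and $\lambda$ is a multiple of the reduced trace. Conversely, if $\lambda$ is the reduced trace, then $\lambda\circ h$ is balanced. The previous argument then gives $(0\oplus\lambda)\circ j=(\Lambda\oplus0)\circ j$ for some $\Lambda$. So the annihilator of the image of $j$ is $1$-dimensional, and the image is a hyperplane.

Let $\dim_\FF(D)=k^2$. Then $\Sigma$ and $\Sigma_0$ have dimensions $k(k+1)/2$ and $k(k-1)/2$. As $\FF\subseteq D$ acts on $V_0$ through squares, $k\dim_D(V_0)=r$. Hence $k\dim_D(\tV)=2m+r$. So $\Sym(\tV)$ has dimension $\binom{2m+r+1}{2}$ if $r$ is finite, and dimension $r$ otherwise. Finally, $K$ contains the non-zero space $\nu(V_0)$, on which $\theta^\vee$ has weight $-1$. Theorem \ref{even} is proved. \hfill$\Box$

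\begin{thebibliography}{99}
\bibitem{BT} A. Borel and J. Tits. Groupes r\'eductifs, {\em Publ. Math. IH\'ES} {\bf 27} (1965), 55--150.
\bibitem{CGP} I. Cardinali, L. Giuzzi and A. Pasini. The relatively universal cover of the natural embedding of the long root geometry for the group $\mathrm{SL}(n+1,\mathbb{K})$, {\em Alg. Combin.} {\bf 9} (2026), 231--259.
\bibitem{CP} I. Cardinali and A. Pasini. Veronesean embeddings of dual polar spaces of orthogonal type, arXiv:1303.5559.
\bibitem{CF} H. Cuypers and Y. Fleischmann. A geometric characterization of the classical Lie algebras, arXiv:1707.02084.
\bibitem{DP} B. De Bruyn and A. Pasini. On symplectic polar spaces over non-perfect fields of characteristic 2, {\em Linear Multilinear Algebra} {\bf 57} (2009), 567--575.
\bibitem{DSV} A. De Schepper, J. Schillewaert and H. Van Maldeghem. On the generating rank and embedding rank of the hexagonic Lie incidence geometries, {\em Combinatorica} {\bf 44} (2024), 355--392.
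\bibitem{Ga} S. Garibaldi. Vanishing of trace forms in low characteristics, {\em Algebra Number Theory} {\bf 3} (2009), 543--566.
\bibitem{GN} B. H. Gross and G. Nebe. Globally maximal arithmetic groups, {\em J. Algebra} {\bf 272} (2004), 625--642.
\bibitem{J} J. C. Jantzen. {\em Representations of Algebraic Groups}, 2nd ed., A.M.S., 2003.
\bibitem{KS} A. Kasikova and E. E. Shult. Absolute embeddings of point-line geometries, {\em J. Algebra} {\bf 238} (2001), 265--291.
\bibitem{KMRT} M.-A. Knus, A. Merkurjev, M. Rost and J.-P. Tignol. {\em The Book of Involutions}, A.M.S., 1998.
\bibitem{P} A. Pasini. Absolutely universal projective embeddings of long-root geometries of orthogonal type, arXiv:2610.33384.
\bibitem{R} M. A. Ronan. Embeddings and hyperplanes of discrete geometries, {\em European J. Combin.} {\bf 8} (1987), 179--185.
\bibitem{RS} M. A. Ronan and S. D. Smith. Sheaves on buildings and modular representations of Chevalley groups, {\em J. Algebra} {\bf 96} (1985), 319--346.
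\bibitem{SV} S. D. Smith and H. V\"olklein. A geometric presentation for the adjoint module of $\mathrm{SL}_3(k)$, {\em J. Algebra} {\bf 127} (1989), 127--138.
\bibitem{T1} J. Tits. Classification of algebraic semisimple groups, in {\em Algebraic Groups and Discontinuous Subgroups}, Proc. Sympos. Pure Math. {\bf 9}, A.M.S. (1966), 33--62.
\bibitem{T2} J. Tits. {\em Buildings of Spherical Type and Finite $BN$-pairs}, Lecture Notes in Math. {\bf 386}, Springer, 1974.
\bibitem{V} H. V\"olklein. On the geometry of the adjoint representation of a Chevalley group, {\em J. Algebra} {\bf 127} (1989), 139--154.
\end{thebibliography}

\end{document}
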